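\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\upS}{\mathrm S}
\newcommand{\upL}{\mathrm L}
\newcommand{\upR}{\mathrm R}
\newcommand{\upG}{\mathrm G}
\newcommand{\uS}{\underline{\mathrm S}}
\newcommand{\uL}{\underline{\mathrm L}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Stable polynomials and matroids of rank three]{Stable polynomials and matroids of rank three\\[6pt] \normalsize Universality and complexity}
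\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lorentzian polynomials supported on a given matroid form a nonempty contractible manifold with boundary, by a theorem of Baker, Huh, Kummer, and Lorscheid. In this article, we study the subspace of stable polynomials. We prove that a topological space is homeomorphic to the space of rescaling classes of stable polynomials supported on some matroid if and only if it is homeomorphic to a locally compact semialgebraic set. The matroid can be chosen of rank three. We also prove that deciding whether a matroid of rank three supports a stable polynomial, that is, whether it has the weak half-plane property, is complete for the existential-universal theory of the reals. This is one quantifier block more than for representability over $\R$. Both results rest on a description of all stable polynomials on a large class of matroids in terms of trilinear forms of norm one on Euclidean spaces.
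\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{COSW}, Choe, Oxley, Sokal, and Wagner discovered that the location of the zeros of a polynomial can force a matroid structure on its monomials. A real polynomial is \emph{stable} if it has no zero all of whose coordinates have positive imaginary part. They proved that the support of a homogeneous multi-affine stable polynomial is the set of bases of a matroid, and that every matroid representable over $\C$ arises in this way. The matroids that arise are said to have the \emph{weak half-plane property}. This leads to a problem in two parts:
\begin{quote}
\emph{Which matroids support a stable polynomial, and what does the space of stable polynomials with a given support look like?}
\end{quote}

For the larger class of Lorentzian polynomials, both parts have been answered. Every matroid supports a Lorentzian polynomial \cite{BH}, and the space of such polynomials is a ball with part of its boundary removed \cite{BHKL}. Our goal is to show that for stable polynomials, both answers are as complicated as the definitions allow.

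We prove the following results.

(1) Up to homeomorphism, the spaces of rescaling classes of stable polynomials with a fixed matroid as support are exactly the locally compact semialgebraic sets.

(2) Deciding the weak half-plane property is equivalent, under polynomial time reductions, to deciding arbitrary sentences of the form $\exists x\,\forall y\,\varphi(x,y)$ over $\R$.

(3) Both statements hold for matroids of rank three, and both fail in rank two, provided for the second that we compare with the trivial problem in which every instance is accepted: all matroids of rank two have the weak half-plane property.

\subsection{Background: spaces of Lorentzian and stable polynomials}

Let $M$ be a matroid on $n$ elements. Consider the polynomials $\sum_B p(B)\,x^B$, where $B$ runs over the bases of $M$ and all $p(B)$ are positive. Following \cite{BHKL}, we write $\upS_M\subseteq\upL_M$ for the sets of those that are stable and Lorentzian, respectively. The quotients by positive scalars are $\P\upS_M\subseteq\P\upL_M$. The quotients by the group $\R_{>0}^n$, acting by rescaling the variables, are $\uS_M\subseteq\uL_M$.

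\begin{thm}[{\cite[Section 4.4]{BHKL}}]
For every matroid $M$, the space $\uL_M$ is homeomorphic to a closed Euclidean ball with a closed subset of its boundary removed.
\end{thm}

In rank at most two we have $\upS_M=\upL_M$. In higher rank, what is known about $\upS_M$ concerns particular matroids and families. Br\"and\'en \cite{Br} showed that $\upS_M$ is empty for the Fano matroid, which answered a question from \cite{COSW}. Br\"and\'en and Gonz\'alez D'Le\'on \cite{BG} extended this to projective geometries and to all binary matroids that are not regular. Amini and Br\"and\'en \cite{AB} constructed many non-representable matroids with $\upS_M\neq\emptyset$. See \cite{KSe,KSa} for further results.

On the topological side, Dong and Shi \cite{DS} recently proved that the union of the spaces $\P\upS_M$, over all matroids of given rank on $n$ elements, is a closed ball. The closest precursor of our work is \cite[Section 5.2]{BHKL}, where it is shown that a single stratum can be disconnected: for the Betsy Ross matroid, $\uS_M$ consists of two points.

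\subsection{Universality}

Our first result determines all the spaces that occur.

\begin{thm}[Section \ref{sec:topology}]\label{thm:A}
For a topological space $Z$, the following are equivalent:
\begin{enumerate}[(1)]
\item $Z$ is homeomorphic to a locally compact semialgebraic set.
\item $Z$ is homeomorphic to $\uS_M$ for some matroid $M$.
\item $Z$ is homeomorphic to $\uS_M$ for some simple matroid $M$ of rank three.
\end{enumerate}
\end{thm}

This is a counterpart of Mn\"ev's universality theorem for realization spaces \cite{Mn}. It holds up to homeomorphism, so no stable equivalence is needed. For nonempty $Z$, our matroids satisfy $\P\upS_M\cong Z\times\R^{n-1}$, and we obtain:

\begin{cor}
Every finite simplicial complex is homotopy equivalent to $\P\upS_M$ for some matroid $M$ of rank three.
\end{cor}

\subsection{Complexity}

The class $\exists\R$ consists of the decision problems that reduce in polynomial time to deciding existential sentences over the ordered field $\R$. The class $\exists\forall\R$ is defined in the same way, with a block of existential quantifiers followed by a block of universal ones; see \cite{SS}. Representability of matroids over $\R$ is $\exists\R$-complete \cite{Mn,KMM}.

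\begin{thm}[Section \ref{sec:complexity}]\label{thm:B}
It is $\exists\forall\R$-complete to decide whether a matroid of rank three, given by its list of bases, has the weak half-plane property.
\end{thm}

In particular, the problem is $\Sigma_2^p$-hard, and hence both NP-hard and coNP-hard. Unless $\exists\forall\R=\exists\R$, the property cannot be characterized by the existence of polynomially many real numbers subject to efficiently computable polynomial equations and inequalities. This excludes, for example, a characterization by representability over a finite tract, or by determinantal or sum of squares certificates of polynomial size.

Saunderson \cite{Sa} and Chin \cite{Ch} proved that it is coNP-hard to test a \emph{given} cubic for hyperbolicity and for stability, respectively. In Theorem \ref{thm:B}, the input contains no coefficients. They have to be forced by incidences between points and lines.

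\subsection{Trilinear forms}

Let $T$ be a trilinear form on Euclidean spaces $X_1,X_2,X_3$. Our main tool is the cubic
\begin{equation}\label{eq:h}
h_T(a,x)=a_1a_2a_3-a_1\|x_1\|^2-a_2\|x_2\|^2-a_3\|x_3\|^2+2\,T(x_1,x_2,x_3)
\end{equation}
on $\R^3\oplus X_1\oplus X_2\oplus X_3$. If $T$ is the real part of the product in a normed division algebra, then $h_T$ is the determinant of a Hermitian $3\times3$ matrix. Such determinants were used in \cite{AB} to produce stable polynomials. If $T$ comes from a Clifford module, then $h_T$ appears in Vinberg's theory of homogeneous cones \cite{Vi}.

In Section \ref{sec:framed} we allow every $T$ of norm at most one, and we prove a converse. For a class of matroids with all points but one on the sides of a triangle, \emph{every} stable polynomial comes from some $h_T$. Collinear triples correspond to triples of vectors at which $T$ attains its norm. In Section \ref{sec:systems} we show that essentially any prescribed pattern of such triples can be encoded by a matroid. Theorem \ref{thm:A} then follows from a rigidity property of Clifford modules, and Theorem \ref{thm:B} from a construction of nonnegative biquadratic forms with prescribed zeros.

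\section{Stable polynomials on framed matroids}\label{sec:framed}

\subsection{Preliminaries}

All vector spaces are finite dimensional, and the index $s\in\{1,2,3\}$ is read modulo $3$. A real form $h$ is \emph{hyperbolic} with respect to $e$ if $h(e)\neq0$ and $t\mapsto h(te+v)$ has only real roots for every real vector $v$. A real form is stable if and only if it is hyperbolic with respect to every positive vector. By continuity of roots, it is then hyperbolic with respect to every nonnegative vector at which it does not vanish. We use three known facts.

\begin{enumerate}
\item[(F1)] \cite{Ga} Let $h$ be hyperbolic with respect to $e$. The vectors $v$ for which all roots of $h(te+v)$ are negative form an open convex cone, and $h$ is hyperbolic with respect to each of them. If all roots are zero, then $h$ is invariant under translation by $\R v$.
\item[(F2)] \cite[Theorem 5.6]{Br} If $f$ is multi-affine and stable, then $\partial_if\cdot\partial_jf-f\cdot\partial_i\partial_jf$ is nonnegative on $\R^n$.
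\item[(F3)] \cite[Lemma 6.1]{Br} Let $p(\cdot,\cdot,\cdot)$ be the coefficients of a multi-affine stable cubic form, and let $g,g',g'',k,l$ be distinct. If $p(g,g',g'')=0$, then $p(g,g',k)\,p(g,g'',l)=p(g,g',l)\,p(g,g'',k)$.
\end{enumerate}

Let $M$ be simple of rank three, let $f\in\upS_M$, and let $L$ be a line of $M$, that is, a flat of rank two. Applying (F3) at most twice, we find
\begin{equation}\label{eq:line}
p(g,g',k)\,p(j,j',l)=p(g,g',l)\,p(j,j',k)
\end{equation}
for all two-element subsets $\{g,g'\}$ and $\{j,j'\}$ of $L$ and all $k,l\notin L$.

\subsection{Contractions and configurations}

\begin{df}
A \emph{contraction} is a trilinear form $T$ on Euclidean spaces $X_1,X_2,X_3$ such that $|T(x_1,x_2,x_3)|\leq\|x_1\|\|x_2\|\|x_3\|$ for all $x_s\in X_s$. A triple $(\xi_1,\xi_2,\xi_3)$ is \emph{tight} if $T(\xi_1,\xi_2,\xi_3)=\|\xi_1\|\|\xi_2\|\|\xi_3\|=1$.
\end{df}

Multiplying a tight triple by three scalars with product one gives a tight triple.

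\begin{lemma}\label{lem:tight}
If $(\xi_1,\xi_2,\xi_3)$ is tight, then $T(x,\xi_2,\xi_3)=\ip{x}{\xi_1}/\|\xi_1\|^2$ for all $x\in X_1$, and similarly in the other two arguments. In particular, any two members of a tight triple determine the third.
\end{lemma}

\begin{proof}
The linear form $T(\cdot,\xi_2,\xi_3)$ has norm at most $1/\|\xi_1\|$ and takes the value $1$ at $\xi_1$. This is the equality case of the Cauchy--Schwarz inequality.
\end{proof}

\begin{df}
A \emph{framed matroid} is a simple matroid of rank three on a set
\[
E=\{e_1,e_2,e_3,o\}\sqcup P_1\sqcup P_2\sqcup P_3,
\]
with elements $m_s\in P_s$, such that for each $s$ the \emph{side} $L_s=\{e_{s+1},e_{s+2}\}\cup P_s$ is a line and the points $e_s,m_s,o$ are collinear. A multi-affine cubic on $\R^E$ is \emph{normalized} if its coefficient is $1$ on the four triples in $\{e_1,e_2,e_3,o\}$ and on the triples $\{g,e_s,e_{s+2}\}$ with $g\in P_s$.
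\end{df}

The line through $e_s,m_s,o$ has no further points, since it cannot meet a side twice. Every $f\in\upS_M$ is made normalized by a unique rescaling of the variables, which depends continuously on $f$. Thus, for a framed matroid, we identify $\uS_M$ with the set of normalized polynomials in $\upS_M$, and we have $\P\upS_M\cong\uS_M\times\R^{|E|-1}$.

A \emph{configuration} $\xi$ on $E$ consists of a contraction $T$ and vectors $\xi_g\in X_s$ for $g\in P_s$, such that the vectors $\omega_s=-\xi_{m_s}$ are unit vectors and form a tight triple. Let $\eps_1,\eps_2,\eps_3$ be the standard basis of $\R^3$, and let $\eps$ be their sum. We define a linear map $\pi\colon\R^E\to\R^3\oplus X_1\oplus X_2\oplus X_3$ by
\[
\pi(e_s)=\eps_s,\qquad \pi(g)=\eps_{s+1}+\|\xi_g\|^2\eps_{s+2}-\xi_g\quad(g\in P_s),\qquad \pi(o)=\eps+\omega_1+\omega_2+\omega_3,
\]
and we set $f_\xi=h_T\circ\pi$, with $h_T$ as in \eqref{eq:h}.

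\begin{lemma}\label{lem:coeff}
The polynomial $f_\xi$ is multi-affine, normalized, and stable. Every triple in $E$ has one of the following forms, and its coefficient is as stated.
\begin{enumerate}[(a)]
\item For $g,g'\in L_s$, we have $p(g,g',k)=d_s(g,g')\cdot a_s(\pi(k))$. Here $d_s(g,e_{s+2})=1$, and otherwise $d_s(g,g')=\|\xi_g-\xi_{g'}\|^2$, where $e_{s+1}$ is assigned the vector $0\in X_s$.
\item For $g_s\in P_s$ with vectors $\xi_s$, we have
\[
p(g_1,g_2,g_3)=1+\|\xi_1\|^2\|\xi_2\|^2\|\xi_3\|^2-2\,T(\xi_1,\xi_2,\xi_3).
\]
This is nonnegative, and it vanishes if and only if $(\xi_1,\xi_2,\xi_3)$ is tight.
\item For $g\in P_s$, we have $p(o,e_s,g)=\|\xi_g+\omega_s\|^2$.
\item For $g\in P_1$ and $g'\in P_2$ with vectors $\xi$ and $\eta$, we have
\[
p(o,g,g')=1+\|\eta\|^2+\|\xi\|^2\|\eta\|^2+2\ip{\eta}{\omega_2}+2\|\eta\|^2\ip{\xi}{\omega_1}+2\,T(\xi,\eta,\omega_3).
\]
This equals $\|\omega_2+(1+\lambda)\eta\|^2$ if $\xi=\lambda\omega_1$, and it equals $\|(1+\mu)\omega_1+\mu\xi\|^2$ if $\eta=\mu\omega_2$. The same formulas hold after a cyclic shift of the indices.
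\end{enumerate}
\end{lemma}

\begin{proof}
The gradient of $h_T$ vanishes at $\pi(k)$ for every $k\in E$. This is immediate for $k\neq o$, and it follows from Lemma \ref{lem:tight} for $k=o$. Hence $f_\xi$ is multi-affine. Formulas (a) and (c) follow from $\partial h_T/\partial a_s=a_{s+1}a_{s+2}-\|x_s\|^2$; for (a), note that all other partial derivatives vanish on the span of $\pi(L_s)$. Formulas (b) and (d) are obtained by expanding \eqref{eq:h}, and the special cases in (d) use Lemma \ref{lem:tight}. By (a), the polynomial is normalized.

Given $x_1,x_2,x_3$, we can choose $z_s\in\C$ with $|z_s|=\|x_s\|$ and $\operatorname{Re}(z_1z_2z_3)=T(x_1,x_2,x_3)$, because $T$ is a contraction. Then, for all $a$,
\[
h_T(a,x)=\det\begin{pmatrix}a_1&z_3&\bar z_2\\ \bar z_3&a_2&z_1\\ z_2&\bar z_1&a_3\end{pmatrix}.
\]
Thus $h_T$ is hyperbolic with respect to $\eps$. For $k\in E$, we have $h_T(t\eps+\pi(k))=t^2(t+c)$ with $c>0$, so $\pi(k)$ lies in the closure of the cone from (F1). The image under $\pi$ of a positive vector is a positive multiple of $\eps$ plus a nonnegative combination of the $\pi(k)$, so it lies in the open cone. Hence $f_\xi$ is stable.
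\end{proof}

\subsection{The structure theorem}

\begin{thm}\label{thm:structure}
Let $M$ be a framed matroid. Every normalized $f\in\upS_M$ is equal to $f_\xi$ for some configuration $\xi$.
\end{thm}

\begin{proof}
We first treat the variables other than $o$. Let $X_s$ be a vector space with basis $(\xi_g)_{g\in P_s}$. There is a unique quadratic form $N_s$ on $X_s$ with
\[
N_s(\xi_g)=p(g,e_{s+1},e_s)\qquad\text{and}\qquad N_s(\xi_g-\xi_{g'})=p(g,g',e_s)\quad(g\neq g').
\]
With $N_s$ in place of $\|\cdot\|^2$, define a trilinear form $T$ by formula (b) of Lemma \ref{lem:coeff}, and define $h_T$ and the restriction of $\pi$ to $\R^{E\setminus\{o\}}$ as before. This restriction is surjective. Multi-affinity and formulas (a) and (b) for $h_T\circ\pi$ are algebraic identities that do not use positivity. By \eqref{eq:line}, we have
\begin{equation}\label{eq:side}
p(g,g',k)=p(g,g',e_s)\,p(e_{s+1},e_{s+2},k)\qquad\text{for } g,g'\in L_s,\ k\notin L_s.
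\end{equation}
By our definitions and the normalization, the first factor is $d_s(g,g')$, and for $k\neq o$ the second is $a_s(\pi(k))$. Hence $f=h_T\circ\pi$ on $\R^{E\setminus\{o\}}$.

Now (F2), applied to the variables $e_1$ and $e_2$, says that
\[
N_3(x_3)\,a_3^2-2\,T(x_1,x_2,x_3)\,a_3+N_1(x_1)N_2(x_2)\geq0
\]
for all $x_s\in X_s$ and $a_3\in\R$. Thus $N_3\geq0$ and $T^2\leq N_1N_2N_3$. By symmetry, $N_1$ and $N_2$ are nonnegative as well. After dividing each $X_s$ by the radical of $N_s$, we obtain Euclidean spaces and a contraction $T$.

It remains to treat $o$. Equation \eqref{eq:line} for the pairs $\{e_s,m_s\}$ and $\{e_s,o\}$ and the points $e_{s+1},e_{s+2}$ shows that $\|\xi_{m_s}\|=1$. Consider the seven points $e_s,m_s,o$. By \eqref{eq:side}, every basis among them with two points on a common side has coefficient $1$. Equation \eqref{eq:line} for the pairs $\{o,m_s\}$ and $\{e_s,m_s\}$ and the points $m_{s+1},e_{s+1}$ then gives $p(o,m_s,m_{s+1})=1$. The only remaining coefficient is $c=p(m_1,m_2,m_3)$.

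Consider the vectors $e=e_1+e_2+e_3$ and $v=o+e-m_1-m_2-m_3$ in $\R^E$. Writing $r=t+1$ and counting the bases of each type, we find
\[
f(te+v)=r^3-6r^2+3r^2+9r-6r+3-c=t^3+4-c.
\]
Since $f$ is hyperbolic with respect to $e$, it follows that $c=4$. By (b), the vectors $\omega_s=-\xi_{m_s}$ form a tight triple, so $\xi$ is a configuration. Moreover, $f$ is invariant under translation by $\R v$ by (F1). So is $f_\xi$, because $\pi(v)=0$. The two polynomials agree on a hyperplane not containing $v$, so they are equal.
\end{proof}

\begin{rem}
For $P_s=\{m_s\}$, the last step recovers the exclusion of the Fano matroid \cite{Br} and the weight $4$ for the non-Fano matroid \cite[Example 11.5]{COSW}. The use of (F3) to cut down the space of coefficients goes back to \cite{Br,BG}.
\end{rem}

\section{From signed hypergraphs to matroids}\label{sec:systems}

\subsection{Definitions}

A \emph{system} $\Lambda$ consists of a finite vertex set $V=V_1\sqcup V_2\sqcup V_3$ and a set of \emph{edges} $\bv\in V_1\times V_2\times V_3$, each with a sign $\sigma(\bv)=\pm1$. It is \emph{connected} if the underlying hypergraph is. A \emph{realization} of $\Lambda$ consists of a contraction $T$ and unit vectors $u_v\in X_s$ for $v\in V_s$, such that
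\[
T(u_\bv):=T(u_{v_1},u_{v_2},u_{v_3})=\sigma(\bv)\qquad\text{for every edge }\bv=(v_1,v_2,v_3).
\]
The vectors need not be distinct, and nothing is required of the other triples.

The \emph{coordinates} of a realization are the numbers $\ip{u_v}{u_w}$ for $v,w$ in the same part and the numbers $T(u_\bv)$ for all triples $\bv\in V_1\times V_2\times V_3$. We identify realizations with the same coordinates, so we may assume that the $u_v$ span the spaces $X_s$. The set $\upR(\Lambda)$ of realizations is closed and bounded in these coordinates, and hence compact. For a triple $\bn$, we set
\[
\upR(\Lambda,\bn)=\{(T,u)\in\upR(\Lambda)\mid T(u_\bn)\neq\pm1\}.
\]
A triple is \emph{balanced} if every function $V\to\R$ that sums to zero over each edge also sums to zero over this triple. The goal of this section is the following theorem.

\begin{thm}\label{thm:encoding}
Given a connected system $\Lambda$ and a balanced triple $\bn$ that is not an edge, one can construct in polynomial time a framed matroid $M$ such that:
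\begin{enumerate}[(1)]
\item $\upS_M$ is nonempty if and only if $\upR(\Lambda,\bn)$ is nonempty.
\item If all triples are balanced, then $\uS_M$ is homeomorphic to $\upR(\Lambda,\bn)$.
\end{enumerate}
\end{thm}

The difficulty is that a matroid prescribes non-incidences as well as incidences. We will represent each vertex $v$ by many points, with intended vectors $q\,u_v$ for rational numbers $q$. These numbers are chosen so that unwanted incidences are impossible for arithmetic reasons.

We make two reductions. First, replace every vertex by three copies and every edge by its $27$ lifts. By Lemma \ref{lem:tight}, the copies of a vertex receive the same vector in every realization, and lifts of balanced triples are balanced. Lifting the $s$-th vertex of $\bn$ to its $s$-th copy, we may assume that the vertices of $\bn$ lie on three pairwise disjoint edges. Second, fix a \emph{base edge} $(b_1,b_2,b_3)$, whose vertices we call \emph{base vertices}. Replacing $u_{b_1}$ by $-u_{b_1}$ and changing signs accordingly, we may assume that its sign is $+1$.

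\subsection{Choice of labels}

A \emph{position} of an edge is a triple of positive rational numbers with product one, attached to its three vertices. Given an integer $N$, let $K=\{\pm j^{\pm1}\mid j=1,\dots,N\}$. Two positions of an edge are \emph{adjacent} if one arises from the other by multiplying one entry by an element of $K$ and dividing another entry by it. Once a finite set of positions is chosen for every edge, we call the numbers attached to a vertex $v$ its \emph{stations}. The set of \emph{labels} of $v$ is
\[
Q_v=\{kq\mid k\in K,\ q\text{ is a station of }v\}.
\]
Note that $Q_v=-Q_v$.

\begin{lemma}\label{lem:labels}
One can compute in polynomial time an integer $N$, sets of positions, and the resulting sets $Q_v$, such that the following holds.
\begin{enumerate}[(1)]
\item The chosen positions of each edge are connected under adjacency, and those of the base edge include $(1,1,1)$. Each vertex $v$ has a station that is attached to it in a chosen position of every edge through $v$.
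\item If $v\neq w$ lie in the same part, then $Q_v\cap Q_w=\emptyset$.
\item The vertices of a triple have labels with product $\pm1$ if and only if the triple is an edge or equals $\bn$.
\item Let $v\in V_s$, $w\in V_{s+1}$, $\lambda\in Q_v$, and $\mu\in Q_w$. If exactly one of $v,w$ is a base vertex, then $1+\mu+\lambda\mu\neq0$. If neither is, then one of the numbers $1,|\mu|,|\lambda\mu|$ is at least five times each of the other two.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{test} is a partial function $\phi$ on $V$ of one of two kinds.
\begin{itemize}
\item Its domain is a triple that is neither an edge nor $\bn$. It is $0$ on base vertices and $1$ on the others.
\item Its domain is a pair $\{v,w\}$, where $v$ is not a base vertex, and $\phi(v)=\pm1$, $\phi(w)=0$.
\end{itemize}
There are $O(|V|^3)$ tests, and the domain of a test never contains an edge. Assign the first odd primes bijectively to the tests. Let $N$ be the largest of them, and let $\nu_\phi$ be the valuation at the prime assigned to $\phi$. Call a position $(q_1,q_2,q_3)$ of $(v_1,v_2,v_3)$ \emph{admissible} if it involves only primes up to $N$ and
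\[
\nu_\phi(q_s)=4N\phi(v_s)\qquad\text{whenever $\phi(v_s)$ is defined.}
\]
Any two admissible positions of an edge are joined by a path of adjacent admissible positions: at each step, for one prime, raise a valuation that is too small and lower one that is too large.

Admissibility is a separate condition at each prime. A test $\phi$ restricts the valuation at a vertex $v$ of an edge only if its domain contains $v$ or contains both other vertices of the edge. In either case exactly one value is allowed. This value depends only on $\phi$ and $v$, because a domain meeting two different parts meets each part at most once. Hence there is a number $q_v$ that is attached to $v$ in an admissible position of every edge through $v$. Choose one such position for each vertex of each edge.

Next, consider the three disjoint edges through the vertices of $\bn$. A test restricting the valuations at all three of these vertices would have domain $\bn$, since domains have at most three elements. There is no such test. We can therefore choose admissible positions of these edges whose entries at the vertices of $\bn$ have product one.

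For each edge, join the positions chosen so far by admissible paths. All valuations can be taken to be $O(N)$, so the data have polynomial size. Let $R$ be an upper bound for $|q|$ and $|q|^{-1}$ over all labels so far, and let $H$ be the least integer with $2^H\geq5R^2$. Multiply all chosen positions by $(2^{-H},2^{-H},2^{2H})$. They remain admissible. Finally, $(1,1,1)$ is admissible for the base edge, and we join it to the other positions of this edge by an admissible path. This adds stations only to base vertices. We have now arranged (1) and the ``if'' part of (3).

Whenever $\phi(v)$ is defined and $q\in Q_v$, we have $|\nu_\phi(q)-4N\phi(v)|\leq N$. Thus tests of the second kind give (2), and tests of the first kind give the ``only if'' part of (3).

We turn to (4). If only $w$ is a base vertex, the test with $\phi(v)=-1$ and $\phi(w)=0$ shows that $\lambda\mu$ has smaller valuation than $1$ and $\mu$. If only $v$ is a base vertex, the test with $\phi(w)=1$ and $\phi(v)=0$ shows that $1$ has smaller valuation than $\mu$ and $\lambda\mu$. In both cases the sum is nonzero. If neither is a base vertex, then by the choice of $H$ the dominant number is $1$, $|\mu|$, or $|\lambda\mu|$ for $s=1$, $2$, or $3$, respectively.
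\end{proof}

\subsection{Construction of the matroid}

Let $P_s=\{(v,q)\mid v\in V_s,\ q\in Q_v\}$ and $m_s=(b_s,-1)$. We declare the following triples in $E$ to be dependent:
\begin{enumerate}[(i)]
\item triples contained in a side $L_s$;
\item triples $\{(v_1,q_1),(v_2,q_2),(v_3,q_3)\}$, where $\bv$ is an edge and $q_1q_2q_3=\sigma(\bv)$;
\item triples among the points $e_s$, $o$, and $(b_s,q)$ that become linearly dependent when these points are sent to the vectors $\eps_s$, $\eps$, and $\eps_{s+1}-q\eps_{s+2}$ of $\Q^3$.
\end{enumerate}
In (iii), the line through $(b_s,\lambda)$ and $(b_{s+1},\mu)$ contains $(b_{s+2},\kappa)$ if and only if $\lambda\mu\kappa=1$. It contains $o$ if and only if $1+\mu+\lambda\mu=0$, and it contains none of $e_1,e_2,e_3$.

\begin{lemma}
These are the dependent triples of a framed matroid $M$.
\end{lemma}

\begin{proof}
We must show that if two dependent triples share two points, then all triples in their union are dependent. If the two points lie on a side, then so do both triples. The claim is also clear if both triples have type (iii). By Lemma \ref{lem:labels}(2), two points lie in at most one triple of type (ii). For the base edge, type (ii) is contained in type (iii).

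In the remaining case, the two points are $(b_s,\lambda)$ and $(b_{s+1},\mu)$, one triple has type (iii), and the other has type (ii) with a third vertex $v\neq b_{s+2}$. Then $\kappa=1/(\lambda\mu)$ lies in $Q_v$. By Lemma \ref{lem:labels}(2), the third point of the first triple must be $o$. So $1+\mu+\lambda\mu=0$, and hence $1+\kappa+\mu\kappa=0$. This contradicts Lemma \ref{lem:labels}(4) for the vertices $b_{s+1}$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:encoding}]
Let $(T,u)\in\upR(\Lambda,\bn)$. Then $\xi_{(v,q)}=q\,u_v$ defines a configuration with $\omega_s=u_{b_s}$. We claim that $f_\xi\in\upS_M$, and we go through the four cases of Lemma \ref{lem:coeff}.

By Lemma \ref{lem:labels}(2), the vectors $\xi_g$ for $g\in P_s$ are nonzero and distinct. This settles (a) and (c). A coefficient of type (b) vanishes if and only if $q_1q_2q_3=T(u_\bv)=\pm1$. By Lemma \ref{lem:labels}(3) and the condition on $\bn$, this happens exactly for the triples of type (ii).

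For (d), consider the points $(v,\lambda)$ and $(w,\mu)$. If both vertices are base vertices, the coefficient is $(1+\mu+\lambda\mu)^2$, as required. If exactly one is, the coefficient is a squared norm. Its vanishing would give $|(1+\lambda)\mu|=1$ or $|1+\mu|=|\lambda\mu|$, which contradicts Lemma \ref{lem:labels}(4) after a change of sign of $\mu$ or $\lambda$. If neither is a base vertex, let $A\geq B\geq C$ be the numbers $1,|\mu|,|\lambda\mu|$ in decreasing order. The coefficient is at least
\[
A^2+B^2+C^2-2AB-2AC-2BC\geq A(A-2B-2C)>0.
\]
This proves the claim. The coefficients of $f_\xi$ are affine functions of the coordinates of $(T,u)$, and conversely by (a) and (b). We thus have a topological embedding
\begin{equation}\label{eq:embedding}
\upR(\Lambda,\bn)\longrightarrow\uS_M.
\end{equation}

Conversely, let $f\in\upS_M$ be normalized, and write $f=f_\xi$ using Theorem \ref{thm:structure}. Every triple of type (ii) gives a tight triple of vectors. We begin with a von Staudt argument on the base edge. Let $K'$ be the set of $k\in K$ such that $\xi_{(b_s,k)}=k\omega_s$ for all $s$. It contains $-1$. If $k,k'\in K'$ and $1/(kk')\in K$, then $1/(kk')\in K'$ by Lemma \ref{lem:tight}. Hence $1\in K'$, and $K'$ is closed under inversion and change of sign. If an integer $1\leq j<N$ lies in $K'$, then so does $-1/(j+1)$, by Lemma \ref{lem:coeff}(d) and the collinearity of $o$, $(b_s,j)$, and $(b_{s+1},-1/(j+1))$. Therefore $K'=K$.

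Call a station $q$ of $v$ \emph{good} if $\xi_{(v,kq)}=k\,\xi_{(v,q)}$ for all $k\in K$. We have shown that the station $1$ of $b_s$ is good. We claim that if one station in a chosen position is good, then so are the other two. Let $(q_1,q_2,q_3)$ be a chosen position of an edge $\bv$ with sign $\sigma$, let $\xi_s=\xi_{(v_s,q_s)}$, and suppose that $q_1$ is good. For $k\in K$, the labels $(\sigma k^{-1}q_1,kq_2,q_3)$ give a triple of type (ii), so
\[
(\sigma k^{-1}\xi_1,\ \xi_{(v_2,kq_2)},\ \xi_3)
\]
is tight. By the case $k=1$, the triple $(\sigma k^{-1}\xi_1,k\xi_2,\xi_3)$ is tight too. So $q_2$ is good by Lemma \ref{lem:tight}, and the claim follows by symmetry.

Adjacent positions share a station. By Lemma \ref{lem:labels}(1) and the connectedness of $\Lambda$, all stations are therefore good. By the same lemma, any two stations of $v$ are joined by a chain of stations of $v$ with consecutive ratios in $K$. Hence there are vectors $u_v$ with $\xi_{(v,q)}=q\,u_v$ for all $q\in Q_v$, and $u_{b_s}=\omega_s$.

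For every edge $\bv$, the triple $(\sigma(\bv)u_{v_1},u_{v_2},u_{v_3})$ is tight. Thus the vectors $u_v/\|u_v\|$ form a realization of $\Lambda$, and $v\mapsto\log\|u_v\|$ sums to zero over every edge. It then sums to zero over $\bn$. By Lemma \ref{lem:labels}(3), there are triples of points over $\bn$ whose labels have product $1$, and others with product $-1$. They are bases of $M$, so $T(u_\bn)\neq\pm1$. Our realization therefore lies in $\upR(\Lambda,\bn)$, which proves (1).

If all triples are balanced, then the triples containing two base vertices show that $\|u_v\|=1$ for all $v$. So \eqref{eq:embedding} is surjective, which proves (2).
\end{proof}

\section{The topology of spaces of stable polynomials}\label{sec:topology}

\subsection{Reflection conditions and Clifford modules}

Let $r_x$ denote the reflection in the hyperplane orthogonal to $x$. A \emph{reflection problem} is a nonempty finite set $A$ of unknown unit vectors $x_a$, in a Euclidean space of unspecified dimension, with a list of conditions of the forms
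\[
x_a\perp x_b\qquad\text{and}\qquad x_c=\pm r_{x_a}(x_b),
\]
where each sign is prescribed. We write $\upG(A)$ for the space of Gram matrices of solutions. By adding unknowns for intermediate vectors, we may also impose orthogonality, or equality up to a prescribed sign, between vectors obtained from the unknowns by iterated reflections. The added unknowns are determined by the others and lie in their span.

\begin{prop}\label{prop:clifford}
For every solvable reflection problem $A$, there is a connected system $\Lambda_A$ with $A\subseteq V_1$ such that:
\begin{enumerate}[(1)]
\item All triples are balanced.
\item Taking the Gram matrix of $(u_a)_{a\in A}$ defines a surjection $\upR(\Lambda_A)\to\upG(A)$.
\item For $a,b\in A$, there is a triple $\bn_{ab}$ with $T(u_{\bn_{ab}})=\ip{u_a}{u_b}$ in every realization.
\item If every solution spans a space of odd dimension, then the map in \textup{(2)} is a homeomorphism.
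\end{enumerate}
\end{prop}

\begin{proof}
Let $V_1=A\sqcup\{\hat a\mid a\in A\}$, and let $\ell=|V_1|$. Let $V_2$ and $V_3$ be the sets of words $[W]$ in the alphabet $V_1$ of length at most $\ell+1$ whose length is even and odd, respectively.

Given a solution spanning a space $Y$, we build a \emph{model} as follows. Let $X_1=Y\otimes\C$, and let $X_2$ and $X_3$ be the even and odd parts of the complex exterior algebra of $X_1$. We use the real parts of the standard Hermitian products. For $x\in X_1$, let $\gamma(x)$ be the sum of exterior multiplication by $x$ and its adjoint. Then $\gamma$ is $\R$-linear, and $\gamma(x)$ is self-adjoint with $\gamma(x)^2=\|x\|^2$. So $T(x_1,x_2,x_3)=\ip{\gamma(x_1)x_2}{x_3}$ is a contraction. We set
\[
u_a=x_a,\qquad u_{\hat a}=ix_a,\qquad u_{[c_1\cdots c_k]}=\gamma(u_{c_1})\cdots\gamma(u_{c_k})1.
\]
The edges of $\Lambda_A$ with sign $\sigma$ are defined to be the triples on which $T$ takes the value $\sigma$ in the model of every solution. Thus every model is a realization.

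If $W$ has length at most $\ell$, then $c$, $[W]$, and $[cW]$ form an edge with sign $+1$. So $\Lambda_A$ is connected. More generally, if an identity $u_{[cW]}=\sigma u_{[W']}$ holds in all models, then $c$, $[W]$, and $[W']$ form an edge with sign $\sigma$. By Lemma \ref{lem:tight}, the identity then holds in all realizations. This applies to
\begin{equation}\label{eq:words}
u_{[a\hat b]}=-u_{[\hat ba]}\qquad\text{and}\qquad u_{[a\hat a]}=u_{[b\hat b]}\qquad(a,b\in A);
\end{equation}
both sides of the second identity equal $i$ in every model. It also applies to
\begin{equation}\label{eq:conditions}
u_{[ab]}=-u_{[ba]}\qquad\text{and}\qquad u_{[aba]}=\mp u_{[c]}
\end{equation}
for the conditions $x_a\perp x_b$ and $x_c=\pm r_{x_a}(x_b)$ of $A$, respectively. Here we use that $\gamma(x)\gamma(y)\gamma(x)=-\gamma(r_x(y))$ for unit vectors $x$.

Suppose that $\alpha\colon V\to\R$ sums to zero over all edges. Then $\alpha[cW]=-\alpha(c)-\alpha[W]$, so $\alpha[a\hat b]-\alpha[\hat ba]=2\alpha(\hat b)-2\alpha(a)$. The left side vanishes, since both words form an edge with $a$ and $[\hat b]$. Thus $\alpha$ is constant on $V_1$, and hence on $V_2$ and on $V_3$. This proves (1).

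Now take an arbitrary realization, with each $X_s$ spanned by the $u_v$. For $x\in X_1$, let $\gamma(x)$ be the self-adjoint operator on $X_2\oplus X_3$ that exchanges the summands and satisfies $\ip{\gamma(x)x_2}{x_3}=T(x,x_2,x_3)$. Its norm is at most $\|x\|$. Let $W$ have length at most $\ell$. Then $\gamma(u_c)u_{[W]}=u_{[cW]}$ for every letter $c$. The positive semidefinite quadratic form $\|x\|^2-\|\gamma(x)u_{[W]}\|^2$ thus vanishes on a spanning set of $X_1$, so it is zero. Since the operator $\|x\|^2-\gamma(x)^2$ is positive semidefinite, it annihilates $u_{[W]}$. Hence the Clifford relation
\begin{equation}\label{eq:clifford}
\gamma(x)\gamma(y)+\gamma(y)\gamma(x)=2\ip xy
\end{equation}
holds on $u_{[W]}$. A word of length $\ell+1$ has a repeated letter. Using \eqref{eq:clifford} to move the two occurrences together, we express its vector through shorter words. So \eqref{eq:clifford} holds on all of $X_2\oplus X_3$.

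In particular, $x\mapsto\gamma(x)w$ is an isometry for every unit vector $w$. Let $\Omega$ be the vector of the empty word $[\,]$. By \eqref{eq:conditions} and \eqref{eq:clifford}, the vectors $u_a$ solve $A$. Together with the existence of the models, this proves (2). For (3), take $\bn_{ab}=(a,[\,],[b])$.

For (4), it suffices by compactness to show that the Gram matrix of the $u_a$ determines the realization. Let $Y$ be their span, and let $\Omega'=u_{[a\hat a]}$, which does not depend on $a$. By \eqref{eq:words}, each $u_{\hat a}$ is orthogonal to $Y$, and $\gamma(u_{\hat a})\Omega=\gamma(u_a)\Omega'$. Hence $u_a\mapsto u_{\hat a}$ extends to an isometry $y\mapsto\hat y$ from $Y$ onto $Y^\perp\subseteq X_1$ with $\gamma(\hat y)\Omega=\gamma(y)\Omega'$.

Let $y_1,\dots,y_d$ be an orthonormal basis of $Y$, and let $J_k=\gamma(y_k)\gamma(\hat y_k)$. These operators commute, are skew-adjoint, and satisfy $J_k^2=-1$ and $J_k\Omega=\Omega'$. It follows that $J_kJ_l\Omega=J_k^2\Omega=-\Omega$ for all $k,l$.

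Given the Gram matrix, all coordinates are determined by the numbers $\ip{m\Omega}{\Omega}$, where $m$ is a product of distinct operators among the $\gamma(y_k)$ and $\gamma(\hat y_k)$. Let $I$ be the set of $k$ such that exactly one of these two occurs in $m$. There are three cases.
\begin{itemize}
\item If $I$ is empty, then $m$ is, up to a known sign, a product of $j$ of the operators $J_k$. Up to the same sign, $\ip{m\Omega}{\Omega}=\ip{J_1^j\Omega}{\Omega}=\operatorname{Re}(i^j)$.
\item If $I=\{1,\dots,d\}$, then $m$ has odd length because $d$ is odd. So $m\Omega\in X_3$ and $\ip{m\Omega}{\Omega}=0$.
\item If $k\in I$ and $l\notin I$, then $m$ anticommutes with the self-adjoint operator $J_kJ_l$. So $\Omega$ and $m\Omega$ lie in different eigenspaces, and $\ip{m\Omega}{\Omega}=0$.
\end{itemize}
In each case the value does not depend on the realization.
\end{proof}

\subsection{Simplicial complexes}

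Let $\Delta$ be a flag simplicial complex with vertex set $\{1,\dots,r\}$. By radial projection, its geometric realization is homeomorphic to
\[
\Sigma_\Delta=\Big\{t\in\R_{\geq0}^r\ \Big|\ \sum_kt_k^2=1,\ \ t_kt_l=0\text{ for all distinct non-adjacent }k,l\Big\}.
\]

\begin{prop}\label{prop:flag}
There is a reflection problem $A$ with $\upG(A)\cong\Sigma_\Delta$, all of whose solutions span spaces of odd dimension. It has two unknowns that agree up to sign exactly at the point $(1,0,\dots,0)$.
\end{prop}

\begin{proof}
In this proof we rescale all unknowns to have squared length $2$. Then $r_x(y)=y-\ip xyx$, and so
\begin{equation}\label{eq:braid}
r_x(y)=-r_y(x)\quad\Longleftrightarrow\quad\ip xy=1\ \text{ or }\ x=-y.
\end{equation}

Let $d\geq4$. Take one unknown $x_\alpha$ for each root $\alpha=\pm\delta_i\pm\delta_j$ of the root system $D_d$. Impose all orthogonality and reflection relations that hold among the roots. Then $x_{-\alpha}=-x_\alpha$. If $\ip\alpha\beta=1$, then $\ip{x_\alpha}{x_\beta}\in\{1,-2\}$ by \eqref{eq:braid}. There is a root $\rho\perp\alpha$ with $\ip\rho\beta=1$. Then $x_\rho$ is orthogonal to $x_\alpha$ but not to $x_\beta$, which excludes the value $-2$. So the $x_\alpha$ have the Gram matrix of $D_d$, and we identify them with the roots in $\R^d$.

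Every further unknown is the sum of a \emph{visible part} in $\R^d$ and a \emph{hidden part} orthogonal to $\R^d$. We may apply elements of the Weyl group of $D_d$ to it, and these fix the hidden part. Choose $d$ odd and large. Among the $d$ indices, select disjoint blocks $\{0,1,\dots,r\}$ and $\{(j,0),(j,1),(j,2)\}$ for $j=1,\dots,2r$, and one more index $*$. By requiring orthogonality to all roots supported outside a block, we can force a visible part to be supported in that block.

For each $j$, take an unknown $w_j$ with visible part supported in the $j$-th small block. Impose \eqref{eq:braid} between $w_j$ and each of the roots $\delta_{(j,0)}+\delta_*$ and $\delta_{(j,1)}+\delta_{(j,2)}$. The alternative $x=-y$ is excluded for the first root by the coordinate $*$, and then for the second root by the coordinate $(j,0)$. So these conditions say that
\[
w_j=\delta_{(j,0)}+t_j\delta_{(j,1)}+(1-t_j)\delta_{(j,2)}+w_j',\qquad\|w_j'\|^2=2t_j(1-t_j),
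\]
where $w'_j$ is the hidden part. In particular, $0\leq t_j\leq1$. We require the $w_j$ to be pairwise orthogonal, which means that the $w'_j$ are. For distinct non-adjacent vertices $k,l$ of $\Delta$, we require $w_k$ to be orthogonal to the reflection of $w_l$ in the root $\delta_{(k,1)}-\delta_{(l,1)}$. This says that $t_kt_l=0$.

Finally, take an unknown $z$ with visible part supported in $\{0,\dots,r\}$, and force its coordinate $z_0$ to be $1$ as above. Require $g(z)=-z$ for an element $g$ of the Weyl group acting as $-1$ on this block. Then $z$ has no hidden part, so $z_1^2+\dots+z_r^2=1$. For $k\leq r$ and $j\in\{k,k+r\}$, let $g_j$ be the product of the reflections in $\delta_{(j,0)}-\delta_k$ and $\delta_{(j,1)}+\delta_0$, and require $g_j(w_j)\perp z$. This says that $t_j=z_k$.

The solutions up to isometry are thus parametrized by $(t_1,\dots,t_r)\in\Sigma_\Delta$, continuously in both directions. A solution spans a space of dimension $d+2\,\#\{k\leq r\mid 0<t_k<1\}$, which is odd. The unknown $w_1$ agrees up to sign with the root $\delta_{(1,0)}+\delta_{(1,1)}$ if and only if $t_1=1$.
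\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Clearly (3) implies (2). To see that (2) implies (1), let $\mathcal B$ be the set of bases of $M$. The set $\upS_M$ is semialgebraic by the Tarski--Seidenberg theorem and closed in $\R_{>0}^{\mathcal B}$ by Hurwitz's theorem. In logarithmic coordinates, rescaling is translation by a rational linear subspace. A rational complement identifies $\uS_M$ with a subset of $\upS_M$ defined by binomial equations. This set is semialgebraic and locally compact.

Now assume (1). If $Z$ is empty, take the Fano matroid. Otherwise, $Z$ is the complement of a point in a compact semialgebraic set \cite[Proposition 2.5.9]{BCR}. This set has a triangulation in which the point is a vertex \cite[Theorem 9.2.1]{BCR}. After barycentric subdivision, the triangulation is a flag complex $\Delta$, so we may write $Z\cong\Sigma_\Delta\setminus\{(1,0,\dots,0)\}$.

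Let $A$ be given by Proposition \ref{prop:flag}, with distinguished unknowns $a$ and $b$. By Proposition \ref{prop:clifford}, we have $\upR(\Lambda_A,\bn_{ab})\cong Z$, and all triples are balanced. The triple $\bn_{ab}$ is not an edge because $Z$ is nonempty. Theorem \ref{thm:encoding}(2) gives a framed matroid $M$ with $\uS_M\cong Z$.
\end{proof}

\section{The complexity of the weak half-plane property}\label{sec:complexity}

The system $\Lambda_A$ has exponential size, so we will use it only for three fixed problems $A$. The existential quantifiers will be encoded by equations between inner products. The universal quantifiers will be encoded by the requirement that $T$ is a contraction.

\subsection{Imposing equations}

By the Cauchy--Schwarz inequality, an orthogonal direct sum of contractions is a contraction. So realizations of two systems combine to a realization of their disjoint union. In particular, a pair of isolated vertices in the same part provides a free variable in $[-1,1]$, namely their inner product. Whenever we enlarge a system below, no edges are added among its old vertices.

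\begin{lemma}\label{lem:copy}
Let $v,v'$ lie in one part of a system, and let $w,w'$ lie in one part. By adding a bounded number of vertices and edges, we obtain a system in which these four vertices and the new ones lie in one component, and to which a realization extends if and only if $\ip{u_v}{u_{v'}}=\ip{u_w}{u_{w'}}$.
\end{lemma}

\begin{proof}
If the two pairs lie in the same part, we compare both with a new isolated pair in another part. So by symmetry, let $v,v'\in V_2$ and $w,w'\in V_3$. Add vertices $c_1,c_2,c_3\in V_1$, $\bar w,\bar w'\in V_2$, and $\bar v,\bar v'\in V_3$, and the following edges with sign $+1$:
\[
(c_1,v,\bar v),\quad(c_1,v',\bar v'),\quad(c_2,\bar w,\bar v),\quad(c_2,\bar w',\bar v'),\quad(c_3,\bar w,w),\quad(c_3,\bar w',w').
\]
By Lemma \ref{lem:tight}, the first two force $\ip{u_v}{u_{v'}}=T(u_{c_1},u_{v'},u_{\bar v})=\ip{u_{\bar v}}{u_{\bar v'}}$. Arguing in the same way for the others, we see that the equality is necessary.

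Suppose that it holds. There is a Euclidean space $Y$ spanned by unit vectors $y,y'$, with isometries $\iota_2\colon Y\to X_2$ and $\iota_3\colon Y\to X_3$ sending them to $u_v,u_{v'}$ and to $u_w,u_{w'}$. On $X_1\oplus\R^3$, $X_2\oplus Y$, and $X_3\oplus Y$, with elements $(x_1,t)$, $(x_2,y_2)$, and $(x_3,y_3)$, consider the trilinear form
\[
T(x_1,x_2,x_3)+t_1\ip{x_2}{\iota_2y_3}+t_2\ip{y_2}{y_3}+t_3\ip{\iota_3y_2}{x_3}.
\]
By the Cauchy--Schwarz inequality, its square is at most
\[
(\|x_1\|^2+\|t\|^2)(\|x_2\|^2+\|y_2\|^2)(\|x_3\|^2+\|y_3\|^2).
\]
We obtain a realization by sending the $c_i$ to the standard basis of $\R^3$ and the two barred pairs to $y,y'$.
\end{proof}

\begin{prop}\label{prop:equations}
Let $\Lambda_0$ be a system, and let $\mathcal E$ be a list of polynomial equations of bounded degree, with rational coefficients, in the inner products $\ip{u_v}{u_w}$. One can construct in polynomial time a connected system $\Lambda\supseteq\Lambda_0$ such that a realization of $\Lambda_0$ extends to $\Lambda$ if and only if it satisfies $\mathcal E$.
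\end{prop}

\begin{proof}
We apply Proposition \ref{prop:clifford} to two fixed reflection problems.

The first consists of the roots of $D_4$, scaled to unit length and constrained as in the proof of Proposition \ref{prop:flag}, and one free unknown $x$. It provides the constants $0$ and $\pm\frac12$ as inner products. For roots $\alpha,\beta,\alpha+\beta$, the inner products with $x$ have the form $(a,b,a+b)$. Every pair with $|a|,|b|\leq\frac12$ occurs, since the required projection of $x$ to the span of $\alpha,\beta$ has squared length $\frac43(a^2+ab+b^2)\leq1$.

The second has unknowns $x,y,z,w$ with $x\perp y$ and $z=-r_w(x)$. The inner products $\ip xw,\ip yw,\ip zy$ have the form $(a,b,2ab)$. Again every pair with $|a|,|b|\leq\frac12$ occurs.

Taking disjoint copies of these two systems and applying Lemma \ref{lem:copy}, we can impose the relations $a+b=c$ and $2ab=c$ on any inner products. This has no further effect as long as $|a|,|b|\leq\frac12$.

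Let $F=0$ be an equation in $\mathcal E$, with denominators cleared. For a suitable $k$, the polynomial $2^{-k}F$ can be computed from its variables and the constants $0,\pm1$ by polynomially many operations $ab$ and $(a+b)/2$, using the binary expansions of the coefficients. All intermediate values lie in $[-1,1]$. For each input or intermediate value $a$, add an isolated pair whose inner product $a'$ is meant to be $a/2$. We impose $a'+a'=a$ for a variable, $2a'b'=c'$ for a product, and $a'+b'=c'+c'$ for an average. We set the constants to their values and the output to $0$.

Finally, Lemma \ref{lem:copy} for pairs $v=v'$ and $w=w'$ joins the components without imposing any condition.
\end{proof}

\subsection{Reduction to quartic forms}

We use two known results.

\begin{enumerate}
\item[(F4)] (\cite{BC}; see \cite[Proposition 2.1]{SS}.) It is $\exists\forall\R$-complete to decide sentences $\exists t\in\R^k\ \forall y\in\R^m\colon F(t,y)>0$, where $F$ is an everywhere nonnegative polynomial of degree at most four with integer coefficients.
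\item[(F5)] (\cite[Theorem 3]{So}; see \cite[Theorem 2.2]{SS}.) There is an integer $c$ with the following property. Let $G,G'$ be real polynomials of degree at most four in $l$ variables, such that $G'$ vanishes at every zero of $G$ in a compact box. Then $|G'|^{L}\leq C|G|$ on this box for some $C>0$, where $L=4^{l^c}$.
\end{enumerate}

Let $F$ be as in (F4), and let
\[
\tilde F(\tau,y)=\tau_0^4\,y_0^4\,F(\tau_1/\tau_0,\dots,\tau_k/\tau_0,\ y_1/y_0,\dots,y_m/y_0).
\]
This is a nonnegative quartic form in $y=(y_0,\dots,y_m)$. Let $r=2(m+1)^c$, so that $L=2^r$ is the exponent in (F5) for $l=m+1$. With new variables $z=(z_1,\dots,z_r)$ and $w$, and with $z_0=y_0$, define the quartic form
\[
P_{\tau,\theta}(y,z,w)=\tilde F(\tau,y)+\sum_{j=1}^r(wz_j-z_{j-1}^2)^2+(\|y\|^2+\|z\|^2-w^2)^2-\theta^2w^2z_r^2.
\]
The combination of (F5) with repeated squaring follows the approach of \cite{SS}.

\begin{lemma}\label{lem:quartic}
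The sentence in \textup{(F4)} is true if and only if $P_{\tau,\theta}$ is nonnegative for some $\tau\in[-1,1]^{k+1}$ and $\theta\in[-1,1]$ with $\tau_0\theta\neq0$.
\end{lemma}

\begin{proof}
Fix $\tau$ with $\tau_0\neq0$, and let $t=(\tau_1,\dots,\tau_k)/\tau_0$. Every $t\in\R^k$ arises in this way.

Suppose that $F(t,\cdot)$ has a zero. Then $\tilde F(\tau,y)=0$ for some $y$ with $y_0\neq0$. Put $w=1$ and $z_j=y_0^{2^j}$, after scaling $y$ so that $\|y\|^2+\|z\|^2=1$. At this point, $P_{\tau,\theta}$ is negative for every $\theta\neq0$.

Suppose that $F(t,\cdot)$ has no zero. Where $S=\|y\|^2+\|z\|^2\geq2w^2$, we have $(S-w^2)^2\geq S^2/4\geq w^2z_r^2/2$, so $P_{\tau,\theta}\geq0$ if $\theta^2\leq\frac12$. Elsewhere we may scale so that $w=1$, and then all coordinates lie in $[-2,2]$. On this box, $y_0^L\leq C\tilde F(\tau,y)$ by (F5). Moreover, $z_r-y_0^L$ lies in the ideal generated by the $z_j-z_{j-1}^2$. Hence
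\[
z_r^2\leq C'\Big(\tilde F(\tau,y)+\sum_j(z_j-z_{j-1}^2)^2\Big)
\]
on the box for some $C'$. So $P_{\tau,\theta}$ is nonnegative for all small $\theta$.
\end{proof}

\subsection{Biquadratic forms with prescribed zeros}

An edge determines the linear form $T(x,y,\cdot)$ only at pairs $(x,y)$ where $T$ attains its norm. To reach other pairs, we use a linear relation among six product vectors.

Let $U=\R^d$ with basis $\delta_i$, and let $X$ be the real Euclidean space $U\oplus\bigoplus_{i,j=1}^d\C\delta_{ij}$. For each fifth root of unity $\zeta$, define the unit vectors
\[
x_{ij\zeta}=\frac{\delta_i+\zeta\delta_{ij}}{\sqrt2}\qquad\text{and}\qquad y_{ij\zeta}=\frac{\delta_j+\zeta^2\delta_{ij}}{\sqrt2}.
\]
Each of the two families spans $X$. The sums of $\zeta$, $\zeta^2$, $\zeta\cdot\zeta^2$, and $\bar\zeta\cdot\zeta^2$ over all $\zeta$ vanish, so
\begin{equation}\label{eq:pentagon}
\delta_i\otimes\delta_j=\frac25\sum_\zeta x_{ij\zeta}\otimes y_{ij\zeta}\qquad\text{in }X\otimes_\R X.
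\end{equation}
Up to rescaling an axis, these five pairs form the ``pyramid'' of \cite{UPB}. The perturbation argument below is in the spirit of Hilbert's construction of nonnegative forms that are not sums of squares; see \cite{Re}.

\begin{lemma}\label{lem:biquadratic}
For every nonnegative quartic form $P$ on $U$, there is a nonnegative biquadratic form $B$ on $X\times X$ that vanishes at all pairs $(x_{ij\zeta},y_{ij\zeta})$ and satisfies $B(w,w)=P(w)$ for $w\in U$.
\end{lemma}

\begin{proof}
We first construct a form on $U\times U$. Let $\hat P$ be the symmetric $4$-linear form associated with $P$, and let
\[
B_0(x,y)=\hat P(x,x,y,y)+C_0\big(\|x\|^2\|y\|^2-\ip xy^2\big).
\]
Write unit vectors with $\ip xy\geq0$ as $x=w+v$ and $y=w-v$. The first term is even in $v$, so it equals $P(w)+O(\|v\|^2)$ uniformly. The bracket equals $4\|w\|^2\|v\|^2\geq2\|v\|^2$. Hence $B_0\geq0$ for large $C_0$. We extend $B_0$ to $X\times X$ by orthogonal projection.

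Fix $(i,j)$. For $x\in X$, let $a\in\R$ and $p\in\C$ be its coordinates at $\delta_i$ and $\delta_{ij}$, and let $x'$ be the vector of all its other coordinates. For $y\in X$, define $b$, $q$, and $y'$ in the same way, using $\delta_j$ and $\delta_{ij}$. For $a=b=1$, we have
\[
B_0(x,y)=c+\lambda(x')+\mu(y')+O(\|x'\|^2+\|y'\|^2)
\]
with a constant $c$ and linear forms $\lambda,\mu$. Define the biquadratic forms
\begin{align*}
\Psi_{ij}&=c\big(b^2|p|^2+a^2|q|^2-|p|^2|q|^2\big)+a\,\lambda(x')|q|^2+b\,\mu(y')|p|^2,\\
\Pi_{ij}&=|pq-a\bar q|^2+|\bar pq-bp|^2+|p|^2\|y'\|^2+|q|^2\|x'\|^2.
\end{align*}
Let $G=B_0-\sum\Psi_{ij}$ and $\Pi=\sum\Pi_{ij}$. We will take $B=G+C_1\Pi$ with $C_1$ large. It agrees with $B_0$ on $U\times U$. By compactness, $B$ is nonnegative for large $C_1$ if every zero of $\Pi$ in $\P X\times\P X$ has a neighbourhood on which $G\geq-C\Pi$ for some $C$.

We determine these zeros. Every point of $\P U\times\P U$ is one. At any other zero, $(p,q)\neq(0,0)$ for some $(i,j)$. If $p\neq0$, then $y'=0$ and $q=bp/\bar p$, so $b$ and $q$ are nonzero. If $q\neq0$, then $x'=0$ and $p=a\bar q/q$, so $a$ and $p$ are nonzero. Thus both conclusions hold. Scaling so that $a=b=1$, we find $|p|=|q|=1$, $q=p^2$, and $p=q^{-2}$, whence $p^5=1$. So the remaining zeros are among the pairs $(x_{ij\zeta},y_{ij\zeta})$, and each of these pairs is a zero.

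Near $\P U\times\P U$, take $x$ and $y$ of unit length, and let $\rho^2$ be the sum of $|p|^2+|q|^2$ over all $(i,j)$. Then $\Pi=\rho^2+O(\rho^3)$, while $G\geq-\sum\Psi_{ij}=O(\rho^2)$. This gives the required bound.

Near $(x_{ij\zeta},y_{ij\zeta})$, use the chart $a=b=1$, $p=\zeta(1+\alpha)$, $q=\zeta^2(1+\beta)$, with local coordinates $\alpha,\beta,x',y'$. The quadratic part of $\Pi_{ij}$ is
\[
|\alpha+\beta-\bar\beta|^2+|\beta+\bar\alpha-\alpha|^2+\|x'\|^2+\|y'\|^2.
\]
It is positive definite, since $\alpha=-2i\operatorname{Im}\beta$ and $\beta=2i\operatorname{Im}\alpha$ force $\alpha=\beta=0$. Every other $\Psi_{i'j'}$ is $O(\|x'\|^2+\|y'\|^2)$, so
\[
G=c(1-|p|^2)(1-|q|^2)+\lambda(x')(1-|q|^2)+\mu(y')(1-|p|^2)+O(\|x'\|^2+\|y'\|^2).
\]
Thus $G$ vanishes to second order at this point. This gives the required bound, and it also shows that $B$ vanishes there.
\end{proof}

\subsection{Conclusion}

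\begin{proof}[Proof of Theorem \ref{thm:B}]
The problem lies in $\exists\forall\R$. It asks for positive coefficients of $f$ such that $|f(x+iy)|^2>0$ for all $x\in\R^n$ and $y\in\R^n_{>0}$.

For hardness, take a sentence as in (F4). Let $U=\R^d$ be the space on which the forms $P_{\tau,\theta}$ are defined. Let $\Lambda_0$ be the disjoint union of the following:
\begin{itemize}
\item one edge $(\mathsf x_{ij\zeta},\mathsf y_{ij\zeta},\mathsf z_{ij\zeta})$ with sign $+1$ for each $i,j,\zeta$;
\item isolated pairs providing variables $\tau_0,\dots,\tau_k,\theta,\eta,\kappa\in[-1,1]$;
\item the system $\Lambda_A$ for the reflection problem with two unknowns $a,b$ and no conditions.
\end{itemize}
Write $z_{ij}=\frac25\sum_\zeta u_{\mathsf z_{ij\zeta}}$. Let $\mathcal E$ consist of the following equations.
\begin{enumerate}
\item[(E1)] We have $4\kappa^4+2\kappa^2=1$, that is, $\kappa^2=\cos(2\pi/5)$. The vectors $u_{\mathsf x_{ij\zeta}}$ have the same Gram matrix as the $x_{ij\zeta}$, and the vectors $u_{\mathsf y_{ij\zeta}}$ have the same Gram matrix as the $y_{ij\zeta}$. The entries of these matrices lie in $\Q+\Q\kappa^2$.
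\item[(E2)] As quartic forms in $w\in U$,
\[
\|w\|^4-\Big\|\sum_{i,j}w_iw_jz_{ij}\Big\|^2=\eta^2P_{\tau,\theta}(w).
\]
\item[(E3)] $\ip{u_a}{u_b}^2=1-(\tau_0\theta\eta)^2$.
\end{enumerate}
After comparing coefficients in (E2), this is a list of polynomial size and bounded degree. Let $\Lambda$ be given by Proposition \ref{prop:equations}, and let $\bn=\bn_{ab}$. This triple is balanced in $\Lambda_A$, and hence in $\Lambda$, and it is not an edge. By Theorem \ref{thm:encoding}(1), it remains to show that the sentence is true if and only if $\upR(\Lambda,\bn)$ is nonempty. By (E3), the latter means that some realization of $\Lambda_0$ satisfies $\mathcal E$ with $\tau_0\theta\eta\neq0$.

Suppose that there is such a realization. By (E1), we may identify $X$ with subspaces of $X_1$ and $X_2$ so that $u_{\mathsf x_{ij\zeta}}=x_{ij\zeta}$ and $u_{\mathsf y_{ij\zeta}}=y_{ij\zeta}$. Define a linear map $\Phi\colon X\otimes X\to X_3$ by $\ip{\Phi(x\otimes y)}{z}=T(x,y,z)$. By Lemma \ref{lem:tight}, it sends $x_{ij\zeta}\otimes y_{ij\zeta}$ to $u_{\mathsf z_{ij\zeta}}$. By \eqref{eq:pentagon}, it sends $\delta_i\otimes\delta_j$ to $z_{ij}$. So the left side of (E2) is $\|w\|^4-\|\Phi(w\otimes w)\|^2$, which is nonnegative because $T$ is a contraction. Hence $P_{\tau,\theta}\geq0$, and the sentence is true by Lemma \ref{lem:quartic}.

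Conversely, suppose that the sentence is true. Choose $\tau,\theta$ by Lemma \ref{lem:quartic}, and let $B$ be given by Lemma \ref{lem:biquadratic} for $P=P_{\tau,\theta}$. Write $B(x,y)=\ip{H(x\otimes y)}{x\otimes y}$ with a self-adjoint operator $H$ on $X\otimes X$. For small $\eta>0$, the operator $1-\eta^2H$ has a positive definite square root $\Phi$, and
\[
\|\Phi(x\otimes y)\|^2=\|x\|^2\|y\|^2-\eta^2B(x,y).
\]
Therefore $T(x,y,z)=\ip{\Phi(x\otimes y)}{z}$ is a contraction on $X$, $X$, and $X\otimes X$. The vectors $x_{ij\zeta}$, $y_{ij\zeta}$, and $\Phi(x_{ij\zeta}\otimes y_{ij\zeta})$ are unit vectors forming a tight triple. They satisfy (E1), and they satisfy (E2) by \eqref{eq:pentagon}. We take the direct sum with realizations of the other components having the required inner products. This gives a realization of $\Lambda_0$ that satisfies $\mathcal E$ with $\tau_0\theta\eta\neq0$.
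\end{proof}

\end{document}
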